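\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\Pb{\mathbb{P}}
\newcommand\WW{\mathbb{W}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\un{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\ts{\mathsf{t}}
\newcommand\osc{\operatorname{osc}}

\title{Ergodicity and uniform in time conditional propagation of chaos\\ for interacting neurons at arbitrary coupling strength}
\author{Claude}
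\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ spiking neurons with reset, where each spike shifts the potentials of all other neurons by $h/N+U/\sqrt N$, with $U$ centred. For $h=0$ and a bounded spiking rate, Erny, L\"ocherbach and Loukianova showed that the network converges to a conditional McKean--Vlasov equation, whose common Brownian noise is created by the spikes. We determine the long time behaviour of this model for every leak rate, every $h$, every positive variance of $U$, and every spiking rate whose logarithm is Lipschitz. The exponential rate is allowed. We prove that the limit equation is well posed, that it has a unique stationary regime, and that this regime is reached exponentially fast. In particular, an arbitrarily small synaptic noise destroys the bistability of the classical mean field limit. We then show that conditional propagation of chaos holds uniformly in time, at rate $N^{-1/2+\eps}$ for every $\eps>0$. The exponent $1/2$ is optimal. The proofs combine a renewal bound on the activity, a feedback coupling of the synaptic inputs, and a comparison of the two systems on the time scale given by their number of spikes.

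\medskip\noindent
{\bf MSC:} 60K35, 60J76, 60G55, 37A25, 92B20.

\noindent
{\bf Keywords:} Interacting neurons, Mean field interaction, Common noise, Conditional propagation of chaos, Exponential ergodicity, Generalized coupling.
\end{abstract}

\section*{Introduction}

The subject of this article is the long time behaviour of the Markov process $X^N_t=(X^{N,1}_t,\dots,X^{N,N}_t)$ on $\R^N$ whose generator acts on smooth functions by
$$
\mathcal A^N\varphi(x)=-\alpha\sum_{i=1}^Nx^i\partial_{x^i}\varphi(x)+\sum_{i=1}^Nf(x^i)\int_\R\nu(du)\Big[\varphi\Big(x-x^ie_i+\Big(\frac hN+\frac u{\sqrt N}\Big)\sum_{j\ne i}e_j\Big)-\varphi(x)\Big].
$$
Here $(e_j)$ is the canonical basis, $\alpha>0$, $h\in\R$, and $\nu$ is a centred law with variance $\sigma^2$. The coordinate $X^{N,i}$ is the membrane potential of neuron $i$. It decays at rate $\alpha$, and the neuron spikes at rate $f(X^{N,i})$. A spike sends the potential of its emitter to $0$ and shifts all other potentials by $h/N+U/\sqrt N$, where $U$ is a fresh draw from $\nu$.

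For $\sigma=0$ this is the model of \cite{DGLP} and \cite{FL}, without gap junctions. Its mean field limit is deterministic, and its long time behaviour depends on the strength of the coupling. Convergence to a unique equilibrium is known for weak interactions \citep{CTV20}. Stronger interactions can produce several equilibria (see Remark~\ref{rem:bistable}) and, in close variants of the model, periodic solutions \citep{CTV21}.

The diffusive case $\sigma>0$, $h=0$ was introduced by \cite{ELL21}. They proved, for a class of rate functions bounded above and away from zero, that the small jumps add up to a Brownian motion $W$ shared by all neurons, and that the neurons become independent conditionally on $W$. With the term in $h$ included, the limit equation is
\begin{equation}\label{eq:intro}
d\bar X_t=-\alpha\bar X_t\,dt+h\,\mu_t(f)\,dt+\sigma\sqrt{\mu_t(f)}\,dW_t-\bar X_{t-}\,d\bar Z_t,\qquad \mu_t=\cL(\bar X_t\,|\,W),
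\end{equation}
where the counting process $\bar Z$ has intensity $f(\bar X_{t-})$. This \emph{conditional propagation of chaos} has since been quantified. \cite{ELL23} obtain the pathwise rate $(\log N)^{1/5}N^{-1/10}$. \cite{Erny} studies the rate of convergence in distribution for diffusive mean field models. \cite{BLa} reach the Wasserstein rate $N^{-1/2}$ in an abstract framework, under Lipschitz and growth conditions; see also \cite{BLb}.

To our knowledge, all available results on this model concern bounded time intervals. They do not say whether \eqref{eq:intro} has a stationary regime, whether such a regime is unique, or whether it describes a large network that has been running for an arbitrarily long time. We answer these three questions positively, for all $\alpha>0$, $h\in\R$ and $\sigma>0$. The only condition on the rate function is that $\log f$ be Lipschitz. This includes the rates of \cite{ELL21}, and also the exponential, logistic and softplus rates commonly used in modelling.

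More precisely, Theorem~\ref{thm:wp} states that \eqref{eq:intro} is well posed, although $f$ may be unbounded and may tend to zero. Theorem~\ref{thm:erg} states that the measure-valued process $(\mu_t)$ has a unique invariant law $\Pi$ and converges to it exponentially fast. Theorem~\ref{thm:chaos} states that the empirical measure $\mu^N_t$ of the network satisfies, in a Wasserstein distance $\WW$,
$$
\sup_{t\ge0}\WW\big(\cL(\mu^N_t),\cL(\mu_t)\big)\le C_\eps N^{-1/2+\eps}.
$$
It also shows that the network approaches $\Pi$, up to the same error, at an exponential rate which does not depend on $N$. So the limits $N\to\infty$ and $t\to\infty$ commute, and there is no metastability on time scales growing with $N$. The exponent $1/2$ cannot be improved, even at equilibrium.

Ergodicity of McKean--Vlasov equations with common noise has been studied by \cite{Maillet}, \cite{DMT} and \cite{CLY}, among others. These works use convexity, dissipativity, or a strong attraction of the particles towards their conditional mean. No such structure is assumed here. Moreover, the noise in \eqref{eq:intro} is one-dimensional, it is the only diffusive term, and its volatility depends on the infinite-dimensional unknown $\mu_t$.

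Let us describe the three steps of the proof. All neurons receive the same \emph{input} $I_t=h\Lambda_t+\sigma\int_0^t\sqrt{\mu_s(f)}\,dW_s$, where $\Lambda_t=\int_0^t\mu_s(f)ds$ is the \emph{activity}, that is, the mean number of spikes per neuron. The first step is an a priori bound. While the activity grows by $2$, at least half of the spikes come from neurons that have just been reset, and whose rate is therefore moderate. This takes a time which is bounded below in probability, whatever the state of the network. It follows that the potentials have exponential moments of all orders, uniformly in time.

In the second step we note that two populations receiving the same input merge, because of the resets. The input itself solves a scalar equation with memory. We steer one input towards another by a feedback, and pay for the feedback with Girsanov's theorem. This idea and the weak form of Harris' theorem which goes with it are due to \cite{HMS}. We use them in the ``control and reimburse'' form of \cite{BKS} and \cite{KS}, where the gain may depend on the initial distance. The result is a stability estimate whose constant is only exponential in the size of the potentials, over exponentially long times.

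The third step concerns the finite network. When time is measured by the activity, its input is exactly a compound Poisson process, to which the coupling of \cite{KMT} applies. This goes back to \cite{Kurtz}. It was considered for the present model by \cite{ELL23}, who point out an obstacle: an error $\delta$ on the clock produces an error $\sqrt\delta$ on the input. We avoid this loss by comparing the two systems at equal activity, hence at different physical times, and only over short stretches. The clock errors are then absorbed by the regularity in time of the limit semigroup, which the second step also provides. The stretches shrink geometrically as the time of observation approaches.

Our estimates concern the law at a given time, not the trajectories. On a fixed time interval, and for coefficients covered by \cite{BLa}, they are weaker than theirs by a factor $N^\eps$. Rate functions that vanish somewhere are not covered; Remark~\ref{rem:extinct} shows that they can behave quite differently.

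\medskip
{\bf Organisation of the paper.} Section~\ref{sec:results} contains the assumptions and the statements. We prove ergodicity in Section~\ref{sec:erg} and uniform conditional propagation of chaos in Section~\ref{sec:chaos}. The a priori estimates, the well-posedness and the optimality of the exponent are proved in the Appendix.

\section{Notation, model and main results}\label{sec:results}

\subsection{Notation}

\begin{itemize}
\item $\cP(\R)$ is the set of probability measures on $\R$, and $m(g)=\int g\,dm$. The \emph{radius} of $m$ is $|m|=\sup\{|x|:x\in\operatorname{supp}m\}$, a lower semicontinuous function of $m$. We put $\cP_R=\{m:|m|\le R\}$ and $\cP_c=\bigcup_R\cP_R$.
\item $\rho$ is the Wasserstein distance on $\cP(\R)$ for the cost $|x-y|\wedge1$. Thus $\rho(m,m')$ is the supremum of $|m(g)-m'(g)|$ over the $g$ such that $|g(x)-g(y)|\le|x-y|\wedge1$. It is a complete metric for weak convergence. If $m$ and $m'$ are carried by an interval on which $g$ is $a$-Lipschitz and $|g|\le a$, then $|m(g)-m'(g)|\le2a\rho(m,m')$.
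\item For a lower semicontinuous cost $d\ge0$ on $\cP(\R)^2$, $\WW_d$ is the optimal transport cost between laws on $\cP(\R)$. We use freely that it is convex, that optimal couplings exist, and that couplings can be glued \citep[Chapters 1 and 4]{Villani}. We write $\WW=\WW_\rho$. By duality, $\WW(Q,Q')=\sup_{\Phi\in\cH}|Q(\Phi)-Q'(\Phi)|$, where $\cH$ is the set of functions $\Phi:\cP(\R)\to[0,1]$ which are $1$-Lipschitz for $\rho$.
\item For a path $G$, $\|G\|_t=\sup_{s\le t}|G_s|$ and $\osc(G;[s,t])=\sup_{u,v\in[s,t]}|G_u-G_v|$.
\end{itemize}

The letters $C$ and $c$ stand for positive constants depending only on $(\alpha,h,\nu,f)$. Any further dependence is shown by a subscript. Many estimates involve a parameter $R\ge1$, which bounds the potentials. The letter $K$ then stands for a quantity of the form $e^{CR}$. The values of $C$, $c$ and $K$ may vary between occurrences, while $a_1,a_2,a_3$ are fixed constants.

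\subsection{The finite system}

Let $\pi^1,\dots,\pi^N$ be independent Poisson measures on $\R_+\times\R_+\times\R$ with intensity $ds\,dz\,\nu(du)$, independent of $X^N_0$. The finite system is
\begin{equation}\label{eq:finite}
\begin{aligned}
X^{N,i}_t=X^{N,i}_0&-\alpha\int_0^tX^{N,i}_sds-\int_{[0,t]\times\R_+\times\R}X^{N,i}_{s-}\un_{\{z\le f(X^{N,i}_{s-})\}}\pi^i(ds,dz,du)\\
&+\sum_{j\ne i}\int_{[0,t]\times\R_+\times\R}\Big(\frac hN+\frac u{\sqrt N}\Big)\un_{\{z\le f(X^{N,j}_{s-})\}}\pi^j(ds,dz,du).
\end{aligned}
\end{equation}
We write $\mu^N_t=N^{-1}\sum_i\delta_{X^{N,i}_t}$. The \emph{input} $I^N_t$ is the last sum in \eqref{eq:finite}, taken over all $1\le j\le N$. The parameters $\alpha>0$ and $h\in\R$ are arbitrary, and the following two assumptions are in force throughout.

\begin{assu}\label{ass:f}
The function $f$ is positive, and $|\log f(x)-\log f(y)|\le L|x-y|$ for some $L>0$ and all $x,y\in\R$.
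\end{assu}

This holds for every Lipschitz function with $\inf f>0$. It also holds for $e^{\beta x}$, $(1+e^{-\beta x})^{-1}$, $\log(1+e^{\beta x})$, and $1+(x^+)^k$ with $k\ge1$. It implies that $f$, $1/f$ and the Lipschitz constant of $f$ are bounded by $K$ on $[-CR,CR]$.

\begin{assu}\label{ass:nu}
The law $\nu$ is centred, its variance $\sigma^2$ is positive, and $\int e^{a|u|}\nu(du)<\infty$ for some $a>0$.
\end{assu}

The system \eqref{eq:finite} is constructed spike by spike. We show in Section~\ref{sec:apriori} that it does not explode.

\subsection{The limit system}

Let $m\in\cP_c$. Take a Brownian motion $W$, a Poisson measure $\pi$ on $\R_+^2$ with Lebesgue intensity, and a variable $\bar X_0$ with law $m$, all independent. The limit equation is
\begin{equation}\label{eq:limit}
\begin{aligned}
\bar X_t&=\bar X_0-\alpha\int_0^t\bar X_sds+I_t-\int_{[0,t]\times\R_+}\bar X_{s-}\un_{\{z\le f(\bar X_{s-})\}}\pi(ds,dz),\\
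I_t&=h\int_0^t\mu_s(f)ds+\sigma\int_0^t\sqrt{\mu_s(f)}\,dW_s,\qquad\mu_t=\cL(\bar X_t\,|\,W).
\end{aligned}
\end{equation}
A solution is required to be c\`adl\`ag, to be adapted to the filtration generated by $(\bar X_0,\pi,W)$, and to satisfy $\int_0^t\mu_s(f)ds<\infty$ for all $t$. Taking independent copies of $(\bar X_0,\pi)$ and a single $W$ gives the limit system $(\bar X^i)_{i\ge1}$, whose coordinates are i.i.d.\ conditionally on $W$.

\begin{thm}\label{thm:wp}
For every $m\in\cP_c$, equation \eqref{eq:limit} has a unique solution. The process $(\mu_t)_{t\ge0}$ is a strong Markov process with values in $\cP_c$.
\end{thm}

We denote by $(P_t)$ its transition semigroup. Our first main result is the following.

\begin{thm}\label{thm:erg}
The semigroup $(P_t)$ has a unique invariant law $\Pi$ on $\cP_c$. Moreover, for all $m\in\cP_c$ and $t\ge0$,
$$
\WW\big(P_t(m,\cdot),\Pi\big)\le C(1+|m|)e^{-ct}.
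$$
\end{thm}

The restriction to $\cP_c$ does not hide other stationary regimes; see Remark~\ref{rem:support}. The law $\Pi$ is not a Dirac mass, since $\int x\,\mu_t(dx)$ has quadratic variation $\sigma^2\int_0^t\mu_s(f)ds>0$. So the neurons remain dependent at equilibrium.

\begin{rem}\label{rem:bistable}
Theorem~\ref{thm:erg} is false for $\sigma=0$. Take $\alpha=1$, $h=8$, and $f$ Lipschitz and non-decreasing, equal to $1/8$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. A neuron receiving the constant current $8r$ fires according to a renewal process. Its mean rate $\phi(r)\le1$ is continuous in $r$, and each fixed point of $\phi$ gives a stationary solution. For $r=1/8$ the potential stays below $1$, so $\phi(1/8)=1/8$. For $r=1/2$ it reaches $2$ at time $\log2$ after a reset, so $\phi(1/2)\ge(1+\log2)^{-1}>1/2$. Hence there is a second fixed point in $(1/2,1]$. By Theorem~\ref{thm:erg}, this bistability disappears for every $\sigma>0$.
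\end{rem}

\subsection{Convergence to the limit system}

Our second main result is the following.

\begin{thm}\label{thm:chaos}
Let $\eps>0$.
\begin{itemize}
\item[(i)] For all $N\ge1$, all $t\ge0$ and every deterministic initial configuration,
$$
\WW\big(\cL(\mu^N_t),\Pi\big)\le C_\eps N^{-1/2+\eps}+C\big(1+|\mu^N_0|\big)e^{-ct}.
$$
\item[(ii)] If the $X^{N,i}_0$ are i.i.d.\ with law $m\in\cP_c$, and $\mu_0=m$, then for all $N\ge1$,
$$
\sup_{t\ge0}\WW\big(\cL(\mu^N_t),\cL(\mu_t)\big)\le C_{\eps,m}N^{-1/2+\eps}.
$$
\end{itemize}
\end{thm}

\begin{cor}\label{cor:k}
In the setting of (ii), let $k\le N$ and let $\varphi:\R^k\to[0,1]$ be $1$-Lipschitz in each variable. Then
$$
\sup_{t\ge0}\big|\E\varphi(X^{N,1}_t,\dots,X^{N,k}_t)-\E\varphi(\bar X^1_t,\dots,\bar X^k_t)\big|\le C_{\eps,m}\,k\,N^{-1/2+\eps}.
$$
Moreover, under any invariant law of \eqref{eq:finite}, $\WW(\cL(\mu^N_0),\Pi)\le C_\eps N^{-1/2+\eps}$.
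\end{cor}

\begin{proof}
We may assume $k\le\sqrt N$. Put $\Phi(m')=m'^{\otimes k}(\varphi)$, so that $\Phi/k\in\cH$. The second expectation equals $\E\Phi(\mu_t)$. By exchangeability, the first one differs from $\E\Phi(\mu^N_t)$ by at most $k^2/N\le k/\sqrt N$. So the first claim follows from (ii). For the second one, integrate (i) against the invariant law, use $\WW\le1$, and let $t\to\infty$.
\end{proof}

The exponent $1/2$ is not an artefact of the initial condition.

\begin{prop}\label{prop:opt}
Let $f\equiv1$, $h=0$ and $\int u^3\nu(du)\ne0$. Then, for $N$ large and every initial configuration, $\liminf_{t\to\infty}\WW(\cL(\mu^N_t),\Pi)\ge cN^{-1/2}$.
\end{prop}

\begin{rem}\label{rem:extinct}
Some positivity of $f$ is needed for the network to stay active. Suppose that $f=0$ on $(-\infty,0]$, that $h\le0$, and that all initial potentials are at most $R$. Let $\Sigma_n$ be the value of $I^N$ after $n$ spikes. By induction, as long as $R+\Sigma_n$ has stayed positive, it bounds all potentials from above. At the first $n$ with $R+\Sigma_n\le0$, all potentials are non-positive and the network is silent forever. By Donsker's theorem this index is $O(N)$ in probability. So the total number of spikes per neuron is tight, however large $\sigma$ is.
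\end{rem}

\section{Proof of Theorem~\ref{thm:erg}}\label{sec:erg}

We first study a neuron whose input is prescribed. We then couple the inputs of two solutions, and conclude by an argument of Harris type.

\subsection{A neuron with a prescribed input}\label{sec:frozen}

For a c\`adl\`ag path $G$ and $\lambda>0$, integration by parts gives
$$
\int_{(s,t]}e^{-\lambda(t-u)}dG_u=e^{-\lambda(t-s)}(G_t-G_s)+\lambda\int_s^te^{-\lambda(t-u)}(G_t-G_u)\,du,
$$
which we take as a definition of the left side. The right side is an average of increments of $G$. Hence
\begin{equation}\label{eq:osc}
\Big|\int_{(s,t]}e^{-\lambda(t-u)}dG_u\Big|\le\osc(G;[s,t]).
\end{equation}
Cutting time into intervals of length $b$, we deduce that for $t\in[nb,(n+1)b]$ and $s\le t$,
\begin{equation}\label{eq:cut}
\Big|\int_{(s,t]}e^{-\lambda(t-u)}dG_u\Big|\le\sum_{k=0}^ne^{-\lambda b(n-k-1)^+}\osc\big(G;[kb,(k+1)b]\big).
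\end{equation}
We put
$$
A_t(G)=\sup_{s\le t}\Big|\int_{(s,t]}e^{-\alpha(t-u)}dG_u\Big|,\qquad A^*_t(G)=\sup_{s\le t}A_s(G)\le2\|G\|_t .
$$

Let $I$ be a deterministic continuous path with $I_0=0$, let $m\in\cP(\R)$ and let $\theta\in[1/2,2]$. Consider the linear equation
\begin{equation}\label{eq:frozen}
X_t=X_0-\theta\alpha\int_0^tX_sds+I_t-\int_{[0,t]\times\R_+}X_{s-}\un_{\{z\le\theta f(X_{s-})\}}\pi(ds,dz),\qquad X_0\sim m .
\end{equation}
We denote by $M^\theta_t(m,I)$ the law of $X_t$, and write $M_t=M^1_t$. The parameter $\theta$ will account for a change of the speed of time.

Take $\theta=1$. If the last spike before $t$ occurred at time $s$, then $X_t=\int_{(s,t]}e^{-\alpha(t-u)}dI_u$. If there was no spike, the same formula holds with $s=0$ and the extra term $e^{-\alpha t}X_0$. This description is also valid for each neuron of \eqref{eq:finite}, with $I^N$ in place of $I$. Therefore
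\begin{equation}\label{eq:radius}
|M_t(m,I)|\le e^{-\alpha t}|m|+A_t(I),\qquad|\mu^N_t|\le e^{-\alpha t}|\mu^N_0|+A_t(I^N).
\end{equation}
Similar bounds hold for every $\theta$. In particular, the rate in \eqref{eq:frozen} is locally bounded given $X_0$, and the equation has a unique solution.

\begin{lem}\label{lem:frozen}
(i) There is a constant $a_1\ge1$ with the following property. Let $R\ge1$, $t\le e^R$, $\theta\in[1/2,2]$ and $m,m'\in\cP_R$. Suppose that $A^*_t(I)\le R$ and $\|I-I'\|_t\le1$. Then $M_t(m,I)$ and $M^\theta_t(m',I')$ belong to $\cP_{5R}$, and
$$
\rho\big(M_t(m,I),M^\theta_t(m',I')\big)\le e^{a_1R}\big(\rho(m,m')+\|I-I'\|_t+|\theta-1|\big).
$$
(ii) For all $b\ge0$, $m,m'\in\cP_b$, $t\ge0$ and every input $I$,
$$
\rho\big(M_t(m,I),M_t(m',I)\big)\le\Gamma_t(b,I)\,\rho(m,m'),
$$
where
$$
\Gamma_t(b,I)=(1+L)\max\Big\{e^{-\alpha t/2},\ \exp\Big(-f(0)\int_{t/2}^te^{-L(b+A_u(I))}du\Big)\Big\}.
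$$
\end{lem}

\begin{proof}
In both parts we drive two neurons $X,X'$ by the same $\pi$, and we choose $(X_0,X'_0)$ optimal for $\rho$. We put $D=X-X'$.

(i) Fix $s\le t$ and let $Y^\theta_v=\int_{(s,v]}e^{-\theta\alpha(v-u)}dI_u$ for $v\in[s,t]$. The difference $Y^\theta-Y^1$ vanishes at $s$ and has derivative $-\theta\alpha(Y^\theta-Y^1)+(1-\theta)\alpha Y^1$. Since $|Y^1|\le R$, it is bounded by $R|1-\theta|/\theta\le R$. By \eqref{eq:osc}, replacing $I$ by $I'$ changes $Y^\theta$ by at most $2$. So $|X'|\le R+2R+2\le5R$ on $[0,t]$, and $|X|\le2R$ by \eqref{eq:radius}.

Let $S$ be the first time at which exactly one of the two neurons spikes. Before $S$, the process $D$ is set to $0$ at each spike, and between spikes
$$
dD_s=-\alpha D_sds+(\theta-1)\alpha X'_sds+d(I-I')_s .
$$
Hence, for $s\le t$ with $s<S$,
$$
|D_s|\wedge1\le H:=|D_0|\wedge1+2\|I-I'\|_t+5R|\theta-1| .
$$
The intensity of $S$ is $|f(X_s)-\theta f(X'_s)|\le KH$, so $\Pb(S\le t)\le tK\,\E H$. We conclude with $\E[|D_t|\wedge1]\le\E H+\Pb(S\le t)$ and $t\le e^R$.

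(ii) We work conditionally on $(X_0,X_0')$. At time $u$, both rates are at least $\underline f_u=f(0)e^{-L(b+A_u(I))}$. An atom of $\pi$ below this level resets both neurons, which then agree forever. So, given the past up to time $s$, they differ at time $t$ with probability at most $\exp(-\int_s^t\underline f_udu)$. With $s=0$, this settles the case $|D_0|>1$.

Suppose that $|D_0|\le1$. Until the first spike of either neuron, $D_s=e^{-\alpha s}D_0$. Given that this spike occurs at time $s$, the probability that it is not common to both is one minus the ratio of the smaller rate to the larger one. By Assumption~\ref{ass:f}, this is at most $Le^{-\alpha s}|D_0|$. Therefore
$$
\E[|D_t|\wedge1]\le|D_0|\Big(e^{-\alpha t}+L\sup_{s\le t}e^{-\alpha s}e^{-\int_s^t\underline f_udu}\Big).
$$
It remains to distinguish the cases $s\le t/2$ and $s>t/2$.
\end{proof}

Conditionally on $W$, equation \eqref{eq:limit} has the form \eqref{eq:frozen}, so that $\mu_t=M_t(m,I)$. Hence \eqref{eq:limit} is equivalent to the case $\theta=1$ of the scalar equation with memory
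\begin{equation}\label{eq:input}
dI_t=h\theta r_t\,dt+\sigma\sqrt{\theta r_t}\,dW_t,\qquad r_t=M^\theta_t(m,I)(f),\qquad I_0=0 .
\end{equation}
It is solved in Section~\ref{sec:wp}. If $I$ solves it for $\theta=1$, then $(I_{\theta t})_{t\ge0}$ solves it with parameter $\theta$, for a rescaled Brownian motion. Consequently,
\begin{equation}\label{eq:speed}
\text{if $I$ solves \eqref{eq:input}, then $M^\theta_t(m,I)$ has law $P_{\theta t}(m,\cdot)$.}
\end{equation}
For $\theta=1$, the Dambis--Dubins--Schwarz theorem gives a Brownian motion $B$ such that
\begin{equation}\label{eq:DDS}
I_t=J_{\Lambda_t},\qquad\Lambda_t=\int_0^t\mu_s(f)ds,\qquad J_\tau=h\tau+\sigma B_\tau .
\end{equation}

The next lemma is proved in Section~\ref{sec:apriori}.

\begin{lem}\label{lem:apriori}
For every $p\ge1$ there are $C_p$ and $N_p$ with the following property. Let $I$ be the input of the limit system, or let $I=I^N$ with $N\ge N_p$. Whatever the initial condition,
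\begin{equation}\label{eq:moments}
\sup_{n\ge0}\E\exp\Big(p\sup_{n\le t\le n+1}A_t(I)\Big)\le C_p,
\end{equation}
and, for all $R\ge1$ and $T\le e^R$,
\begin{equation}\label{eq:tail}
\Pb\big(A^*_T(I)>R/2\big)\le C_pe^{-pR}.
\end{equation}
\end{lem}

\subsection{Coupling the inputs}

Gronwall's lemma would compare two solutions at the price of a factor $e^{KT}$, which is far too large for our purpose. The following coupling only costs a factor $K$.

\begin{prop}\label{prop:coupling}
There is a constant $a_2\ge1$ with the following property. Let $R\ge1$, $T\le e^R$, $\theta\in[1/2,2]$ and $m,m'\in\cP_R$. Put $\rho_0=\rho(m,m')+|\theta-1|$. Then the solutions $I$ and $I'$ of \eqref{eq:input} with data $(m,1)$ and $(m',\theta)$ can be coupled in such a way that the event
$$
\cG=\big\{A^*_T(I)\le R,\ \|I-I'\|_T\le\rho_0\,e^{-(a_1+1)R}\big\}
$$
satisfies $\Pb(\cG^c)\le e^{a_2R}\rho_0+C_pe^{-pR}$ for every $p\ge1$.
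\end{prop}

\begin{proof}
If $\rho_0=0$, take $I'=I$ and use \eqref{eq:tail}. Otherwise put $\delta=\rho_0e^{-(a_1+1)R}<1$.

{\it Step 1. Feedback.} Let $\lambda\ge1$, to be chosen below. Using the Brownian motion which drives $I$, define $\tilde I$ by $\tilde I_0=0$ and
$$
d\tilde I_t=h\theta\tilde r_t\,dt+\sigma\sqrt{\theta\tilde r_t}\,dW_t+\lambda(I_t-\tilde I_t)\un_{\{t\le S\}}dt,\qquad\tilde r_t=M^\theta_t(m',\tilde I)(f),
$$
where
$$
S=T\wedge\inf\{t:A_t(I)\ge R\text{ or }|I_t-\tilde I_t|\ge\delta\}.
$$
This is well defined. Up to $S$ the coefficients are locally Lipschitz and $\tilde I$ stays close to $I$. After $S$ the equation is \eqref{eq:input}, restarted from an element of $\cP_c$.

Put $\Delta=I-\tilde I$. For $t\le S$, Lemma~\ref{lem:frozen}(i) shows that $M_t(m,I)$ and $M^\theta_t(m',\tilde I)$ lie in $\cP_{5R}$, at distance at most $2e^{a_1R}\rho_0$. Hence $r_t$ and $\tilde r_t$ lie in $[1/K,K]$, and
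$$
|h|\,|r_t-\theta\tilde r_t|+\sigma\big|\sqrt{r_t}-\sqrt{\theta\tilde r_t}\big|\le\beta:=K\rho_0,
$$
where $K$ does not depend on $\lambda$. For $t\le S$ we have $\Delta_t=\int_0^te^{-\lambda(t-s)}dG_s$, where
$$
G_t=\int_0^{t\wedge S}h(r_s-\theta\tilde r_s)ds+\int_0^{t\wedge S}\sigma\big(\sqrt{r_s}-\sqrt{\theta\tilde r_s}\big)dW_s .
$$
We choose $\lambda=(10\,e^R\beta/\delta)^2$. Since $\beta/\delta$ does not depend on $\rho_0$, we have $1\le\lambda\le K$.

On an interval of length $1/\lambda$, the bracket of $G$ grows by at most $\beta^2/\lambda$. By the exponential martingale inequality, the martingale part of $G$ stays within $e^R\beta/\sqrt\lambda$ of its starting value on this interval, except with probability $2\exp(-e^{2R}/2)$. In that case the oscillation of $G$ on the interval is at most
$$
\beta/\lambda+2e^R\beta/\sqrt\lambda\le3\delta/10 .
$$
Apply \eqref{eq:cut} with $b=1/\lambda$. The weights add up to less than $3$, so
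$$
\Pb\big(\|\Delta\|_S>9\delta/10\big)\le2(\lambda T+1)\exp(-e^{2R}/2)\le C_pe^{-pR}.
$$
If $\|\Delta\|_S<\delta$ and $A^*_T(I)\le R/2$, then $S=T$. Together with \eqref{eq:tail}, this gives
\begin{equation}\label{eq:controlled}
\Pb\big(A^*_T(I)\le R,\ \|I-\tilde I\|_T\le\delta\big)\ge1-C_pe^{-pR}.
\end{equation}

{\it Step 2. Removing the feedback.} Let $v_t=\lambda\Delta_t\un_{\{t\le S\}}/(\sigma\sqrt{\theta\tilde r_t})$, so that $|v_t|\le K\rho_0$. Define
$$
d\mathbb Q=\exp\Big(-\int_0^Tv_tdW_t-\frac12\int_0^Tv_t^2dt\Big)d\Pb .
$$
Under $\mathbb Q$, the process $W+\int_0^\cdot v_tdt$ is a Brownian motion, and $\tilde I$ solves \eqref{eq:input} with data $(m',\theta)$ with respect to it. The relative entropy of $\Pb$ with respect to $\mathbb Q$ is $\frac12\E\int_0^Tv_t^2dt$. By Pinsker's inequality, the law of $\tilde I$ under $\Pb$ is within total variation distance $K\sqrt T\rho_0\le e^{a_2R}\rho_0$ of the law of a true solution. We glue a maximal coupling of these two laws to the pair $(I,\tilde I)$. This gives a solution $I'$ with $\Pb(I'\ne\tilde I)\le e^{a_2R}\rho_0$, and the result follows from \eqref{eq:controlled}.
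\end{proof}

\begin{cor}\label{cor:reg}
Let $\Phi\in\cH$, $R\ge1$, $m,m'\in\cP_R$, $0<s\le e^R$ and $s'\in[s/2,2s]$. For every $p\ge1$,
$$
|P_s\Phi(m)-P_{s'}\Phi(m')|\le K\Big(\rho(m,m')+\Big|\frac{s'}s-1\Big|\Big)+C_pe^{-pR}.
$$
In particular, $P_s\Phi$ is continuous on each set $\cP_b$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:coupling} with $T=s$ and $\theta=s'/s$. Then use \eqref{eq:speed}, and Lemma~\ref{lem:frozen}(i) on $\cG$. For the continuity, let $m'\to m$ and then $R\to\infty$.
\end{proof}

\subsection{Exponential convergence}

Put $q=4a_2$ and $V(m)=e^{q|m|}$. By \eqref{eq:radius} and \eqref{eq:moments},
\begin{equation}\label{eq:lyap}
P_tV(m)\le C\exp\big(qe^{-\alpha t}|m|\big).
\end{equation}
Hence there is $B_0\ge1$ such that $P_tV\le C\sqrt V\le V/4+B_0$ for all $t\ge\alpha^{-1}\log2$. For a constant $\kappa\ge1$ to be chosen, consider the lower semicontinuous cost
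$$
d(m,m')=1\wedge\Big(\kappa\sqrt{\rho(m,m')}\,\big(V(m)+V(m')\big)\Big).
$$

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
{\it Step 1. Local contraction.} We show that $T\ge\alpha^{-1}\log2$ and $\kappa$ can be chosen so that
\begin{equation}\label{eq:contr}
\WW_d\big(P_T(m,\cdot),P_T(m',\cdot)\big)\le\tfrac12d(m,m')\quad\text{whenever }d(m,m')<1 .
\end{equation}
Write $d_0=d(m,m')<1$, $\rho_0=\rho(m,m')$ and $b=|m|\vee|m'|$. We may assume $\rho_0>0$, and we put $R=q^{-1}\log(1/\rho_0)$. Since $\kappa\sqrt{\rho_0}\,e^{qb}\le d_0<1$, we have $b\le R$ and $R\ge2q^{-1}\log\kappa$. So, if $\kappa$ is large enough given $T$, then $R\ge1$ and $T\le e^R$.

We apply Proposition~\ref{prop:coupling} with $\theta=1$ and $p=q$, and write $\mu_T=M_T(m,I)$, $\mu'_T=M_T(m',I')$. The choice of $q$ gives
$$
\Pb(\cG^c)\le\rho_0^{3/4}+C\rho_0\le C\kappa^{-3/2}d_0 .
$$
On $\cG$, we insert $M_T(m',I)$ between $\mu_T$ and $\mu'_T$ and use both parts of Lemma~\ref{lem:frozen}, together with \eqref{eq:radius}. We get
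$$
\rho(\mu_T,\mu'_T)\le\big(\Gamma_T(b,I)+e^{-R}\big)\rho_0,\qquad|\mu_T|\vee|\mu'_T|\le b/2+A_T(I)+2 .
$$
By the Cauchy--Schwarz inequality and \eqref{eq:moments},
\begin{equation}\label{eq:step1}
\E\,d(\mu_T,\mu'_T)\le Cd_0\Big(\kappa^{-3/2}+\big(e^{-qb}\,\E\Gamma_T(b,I)+e^{-R}\big)^{1/2}\Big),
\end{equation}
where $C$ depends neither on $T$ nor on $\kappa$.

The average $\frac2T\int_{T/2}^TA_u(I)du$ has mean at most $C$. By Jensen's and Markov's inequalities, for every $a>0$,
$$
\E\Gamma_T(b,I)\le(1+L)\Big(e^{-\alpha T/2}+\frac Ca+\exp\big(-\tfrac12f(0)Te^{-L(b+a)}\big)\Big).
$$
Since also $\Gamma_T\le1+L$, the quantity $e^{-qb}\,\E\Gamma_T(b,I)$ tends to $0$ as $T\to\infty$, uniformly in $b$ and $m$. We obtain \eqref{eq:contr} from \eqref{eq:step1} by choosing first $T$ and then $\kappa$ large.

As $d\le1$, the left side of \eqref{eq:contr} is at most $d(m,m')$ for all pairs. So $P_T$ does not increase $\WW_d$, and \eqref{eq:contr} remains true with $nT$ in place of $T$, for every $n\ge1$.

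{\it Step 2. Bounded sets are small.} Let now $b=q^{-1}\log(8B_0)$. We show that there are $n\ge1$ and $\eta\in(0,1/2]$ such that
\begin{equation}\label{eq:small}
\WW_d\big(P_{nT}(m,\cdot),P_{nT}(m',\cdot)\big)\le1-\eta\quad\text{for all }m,m'\in\cP_b .
\end{equation}
Take two independent solutions, with inputs $I$ and $I'$. Let $t=nT$ and $\delta\in(0,1]$. On the event $\{\|I\|_t\vee\|I'\|_t\le\delta\}$, both radii are at most $b+2$. Comparing each input with the zero input, Lemma~\ref{lem:frozen} gives on this event
$$
\rho(\mu_t,\mu'_t)\le\Gamma_t(b,0)+C_t\,\delta .
$$
Since $\Gamma_t(b,0)\to0$ as $t\to\infty$, we can choose $n$ and then $\delta$ so that $d(\mu_t,\mu_t')\le1/2$ there.

Until $|I|$ reaches $\delta$, the activity grows at speed at most $F_0=f(0)e^{L(b+2)}$. By \eqref{eq:DDS},
$$
\Pb(\|I\|_t\le\delta)\ge\Pb(\|J\|_{tF_0}<\delta)>0 .
$$
This bound does not depend on $m\in\cP_b$, and \eqref{eq:small} follows.

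{\it Step 3. Global contraction.} We follow the proof of the weak Harris theorem of \cite{HMS}. Write $\Sigma=V(m)+V(m')$, $\beta=\eta/(2B_0)$ and $\tilde d=\sqrt{d\,(1+\beta\Sigma)}$. Let $Q=P_{nT}(m,\cdot)$ and $Q'=P_{nT}(m',\cdot)$. Applying the Cauchy--Schwarz inequality under a coupling which is optimal for $d$, we get
$$
\WW_{\tilde d}(Q,Q')^2\le\WW_d(Q,Q')\,\big(1+\beta\Sigma/4+\eta\big).
$$
We bound the right side by a multiple of $\tilde d(m,m')^2$ in three cases.
\begin{itemize}
\item If $d(m,m')<1$, Step 1 gives the factor $(1+\eta)/2\le3/4$.
\item If $d(m,m')=1$ and $\Sigma\le8B_0$, Step 2 gives the factor $1-\eta^2$.
\item If $d(m,m')=1$ and $\Sigma>8B_0$, then $\beta\Sigma>4\eta$. The right side is at most $1+\beta\Sigma/2$, which gives the factor $(1+2\eta)/(1+4\eta)$.
\end{itemize}
So $P_{nT}$ is a strict contraction for $\WW_{\tilde d}$. Moreover $\rho\le\tilde d\le C\Sigma$, and $P_sV\le CV$ for all $s$. We conclude that, for all laws $Q,Q'$ on $\cP_c$ and all $t\ge0$,
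\begin{equation}\label{eq:mix}
\WW(QP_t,Q'P_t)\le Ce^{-ct}\big(Q(V)+Q'(V)\big).
\end{equation}

{\it Step 4. Conclusion.} Take $Q=\delta_m$ and $Q'=P_s(m,\cdot)$ in \eqref{eq:mix}. This shows that $P_t(m,\cdot)$ is Cauchy for $\WW$ as $t\to\infty$. Its limit $\Pi$ does not depend on $m$, by \eqref{eq:mix} again, and
$$
\WW(P_t(m,\cdot),\Pi)\le Ce^{-ct}V(m).
$$
By \eqref{eq:lyap} and lower semicontinuity, $\Pi(V)<\infty$. Hence $\Pi$ is carried by $\cP_c$.

Let $\Phi\in\cH$ and $s>0$. By Corollary~\ref{cor:reg} and Tietze's theorem, $P_s\Phi$ coincides on the closed set $\cP_b$ with a continuous function from $\cP(\R)$ to $[0,1]$. Moreover $\sup_tP_t(m,\cP_b^c)$ and $\Pi(\cP_b^c)$ tend to $0$ as $b\to\infty$. It follows that
$$
\Pi(P_s\Phi)=\lim_{t\to\infty}P_{t+s}\Phi(m)=\Pi(\Phi),
$$
so $\Pi$ is invariant. If $Q$ is any invariant law on $\cP_c$, then $Q(\Phi)=Q(P_t\Phi)\to\Pi(\Phi)$ by dominated convergence, so $Q=\Pi$.

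Finally, we may assume $c\le\alpha$ and $C\ge1$. Put $t_0=\alpha^{-1}\log(1+|m|)$. For $t\le t_0$ the bound of the theorem is trivial. By \eqref{eq:lyap}, $P_{t_0}V(m)\le C$. So for $t\ge t_0$,
$$
\WW(P_t(m,\cdot),\Pi)\le Ce^{-c(t-t_0)}\le C(1+|m|)e^{-ct}.\qedhere
$$
\end{proof}

\begin{rem}\label{rem:support}
Consider any solution $\mu_t=M_t(\mu_0,I)$ of \eqref{eq:input}, where $\mu_0$ is a random element of $\cP(\R)$ independent of $W$. Suppose that the law of $\mu_t$ does not depend on $t$. Then this law is $\Pi$. Indeed, the proof of Lemma~\ref{lem:apriori} makes no use of the support of $\mu_0$, and $\mu_t(|x|>A_t(I)+1)\le\mu_0(|x|>e^{\alpha t})$. Hence, for $a,\delta>0$,
$$
\Pb\big(\mu_0(|x|>a+1)>\delta\big)\le\Pb(A_t(I)>a)+\Pb\big(\mu_0(|x|>e^{\alpha t})>\delta\big).
$$
Letting $t\to\infty$ and then $\delta\to0$ gives $\Pb(|\mu_0|>a+1)\le Ce^{-a}$. So $\mu_0\in\cP_c$ almost surely, and Theorem~\ref{thm:erg} applies.
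\end{rem}

\section{Proof of Theorem~\ref{thm:chaos}}\label{sec:chaos}

We first compare the two systems over a short stretch of activity. We then iterate this comparison up to times which are a small power of $N$. Theorem~\ref{thm:erg} takes care of larger times.

\subsection{Comparison in activity time}

Let $\Lambda^N_t=\int_0^t\mu^N_s(f)ds$. Both $\Lambda$ and $\Lambda^N$ are continuous and strictly increasing. They tend to infinity almost surely. Indeed, otherwise the input would be bounded, so the potentials would be bounded and the rates bounded away from zero. Let $\ts$ and $\ts^N$ be their inverses, and put
$$
\hat\mu_\tau=\mu_{\ts(\tau)},\qquad\hat r_\tau=\hat\mu_\tau(f),\qquad J_\tau=I_{\ts(\tau)} .
$$
We define $\hat\mu^N$, $\hat r^N$ and $J^N$ in the same way.

By \eqref{eq:DDS}, $J_\tau=h\tau+\sigma B_\tau$. The spikes of the whole network have intensity $N\mu^N_{t-}(f)$ and carry independent marks. By the time change theorem for point processes, $J^N$ is therefore a compound Poisson process with rate $N$, whose jumps are distributed as $h/N+U/\sqrt N$. The laws of $J$ and $J^N$ do not depend on the initial conditions.

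\begin{lem}\label{lem:kmt}
For $N\ge2$ and any initial conditions, the two systems can be coupled so that
$$
\E\|J^N-J\|_1\le CN^{-1/2}\log N .
$$
Moreover, $\Pb(\|J^N\|_1\vee\|J\|_1>R)\le C_pe^{-pR}$ for all $p\ge1$, $R\ge1$ and $N\ge N_p$.
\end{lem}

\begin{proof}
In law, $J^N_\tau=N^{-1/2}\Xi_{N\tau}+hN^{-1}\mathsf N_{N\tau}$. Here $\mathsf N$ is a Poisson process with rate $1$, and $\Xi$ is the associated compound Poisson process with jump law $\nu$. The increments $\Xi_n-\Xi_{n-1}$ are i.i.d., centred, with variance $\sigma^2$ and a finite exponential moment. For such a random walk, Theorem~1 of \cite{KMT} provides a Brownian motion $B'$ such that
$$
\Pb\Big(\max_{n\le N}|\Xi_n-\sigma B'_n|>C\log N+x\Big)\le Ce^{-cx}\qquad\text{for all }x\ge0 .
$$
The oscillations of $\Xi$ and $B'$ on unit intervals have a finite exponential moment. So their maximum over $N$ intervals has mean at most $C\log N$. Moreover $\E\sup_{\tau\le1}|N^{-1}\mathsf N_{N\tau}-\tau|\le2N^{-1/2}$. This couples $J^N$ and $J$ as required, with $B_\tau=N^{-1/2}B'_{N\tau}$. Since $J^N$ and $J$ are functions of the respective systems, gluing gives a coupling of the systems.

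For $N$ large given $p$, a Taylor expansion gives $\E e^{\pm pJ^N_1}\le C_p$, and the same holds for $J$. The last claim follows from Doob's inequality for the exponential martingales.
\end{proof}

This coupling is not adapted to a common filtration. The comparison below is pathwise, so this does no harm. We put
$$
F=\max\big(f(0),1/f(0)\big)e^{3LR},
$$
so that $1/F\le f\le F$ on $[-3R,3R]$.

\begin{prop}\label{prop:block}
There is a constant $a_3$ with the following property. Let $R\ge1$, $0<\ell\le e^{-a_3R}$ and $N\ge2$. Start the finite system from a configuration in $[-R,R]^N$, and the limit system from $m=\mu^N_0$. Couple them as in Lemma~\ref{lem:kmt}, and let $\cG=\{\|J^N\|_1\vee\|J\|_1\le R\}$. Then, on $\cG$, we have $\hat\mu^N_\ell,\hat\mu_\ell\in\cP_{3R}$ and $\ts^N(\ell),\ts(\ell)\le F\ell$. Moreover,
$$
\E\Big[\un_\cG\Big(\rho(\hat\mu^N_\ell,\hat\mu_\ell)+\frac{|\ts^N(\ell)-\ts(\ell)|}\ell\Big)\Big]\le K\,\frac{\log N}{\sqrt N}.
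$$
\end{prop}

\begin{proof}
We take $a_3$ large enough to ensure $F\ell\le1$.

{\it Step 1. A moving frame.} For the limit system, put
$$
y_\tau=\int_{(0,\tau]}e^{\alpha\ts(s)}dJ_s,\qquad\chi_\tau(\xi)=e^{-\alpha\ts(\tau)}(\xi+y_\tau).
$$
We call \emph{label} of a neuron at activity time $\tau$ the preimage of its potential under $\chi_\tau$. The label is constant between the spikes of that neuron, and it is set to $-y_\tau$ by a spike at $\tau$. Let $\eta_\tau$ be the conditional law of the label given $W$, so that $\hat\mu_\tau$ is the image of $\eta_\tau$ under $\chi_\tau$.

In activity time, a neuron with label $\xi$ spikes at rate $f(\chi_\tau(\xi))/\hat r_\tau$, where $\hat r_\tau=\eta_\tau(f\circ\chi_\tau)$. Therefore, for every bounded Lipschitz function $g$,
\begin{equation}\label{eq:ode}
\begin{gathered}
\ts(\tau)=\int_0^\tau\frac{ds}{\hat r_s},\qquad y_\tau=e^{\alpha\ts(\tau)}J_\tau-\alpha\int_0^\tau e^{\alpha\ts(s)}J_s\frac{ds}{\hat r_s},\\
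\eta_\tau(g)=m(g)+\int_0^\tau\Big(g(-y_s)-\frac{\eta_s(g\cdot f\circ\chi_s)}{\hat r_s}\Big)ds .
\end{gathered}
\end{equation}

We define $y^N$, $\chi^N$ and the labels $\xi^i$ of the finite system in the same way, and we let $\eta^N$ be the empirical measure of these labels. Then $(\ts^N,y^N,\eta^N)$ satisfies \eqref{eq:ode} with $J^N$ in place of $J$, except that the last equation has the additional term
\begin{equation}\label{eq:error}
\begin{gathered}
\cE_\tau(g)=\mathcal M_\tau(g)+\frac1N\sum_{s\le\tau}\big(g(-y^N_s)-g(-y^N_{s-})\big),\\
\mathcal M_\tau(g)=\frac1N\sum_{i=1}^N\int_{(0,\tau]}\big(g(-y^N_{s-})-g(\xi^i_{s-})\big)d\tilde Z^i_s .
\end{gathered}
\end{equation}
Here $\tilde Z^i$ is the compensated spike count of neuron $i$ in activity time. The intensities of these $N$ counts add up to $N$.

In either system, suppose that $\tau\le\ell$ and that the input has stayed in $[-R,R]$ up to activity time $\tau$. By \eqref{eq:radius} the potentials are in $[-3R,3R]$. Hence $1/F\le\hat r\le F$ and $\ts(\tau)\le F\ell\le1$. By \eqref{eq:osc}, $y$ and all the labels are then bounded by $R'=2e^\alpha R$. This proves in particular the first claims.

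{\it Step 2. The error term.} Let $\cE^*$ be the supremum of $|\cE_\tau(g)|$ over $\tau\le\ell$ and over all $1$-Lipschitz functions $g$. Let $\varsigma=\ell\wedge\inf\{\tau:|J^N_\tau|>R\}$, which equals $\ell$ on $\cG$. For $\tau\le\varsigma$, Step 1 gives
$$
\mathcal M_\tau(g)=\int_{-R'}^{R'}g'(a)\,\mathcal M_\tau(\un_{(a,\infty)})\,da .
$$
Each $\mathcal M(\un_{(a,\infty)})$ is a martingale in the filtration of the finite system, with predictable bracket at most $\tau/N$. By Doob's inequality,
$$
\E\sup_{\tau\le\varsigma}\sup_g|\mathcal M_\tau(g)|\le4R'N^{-1/2}.
$$
On $\cG$, the other term of $\cE_\tau(g)$ is at most $e^\alpha N^{-1}\sum_{s\le1}|J^N_s-J^N_{s-}|$. This has mean $e^\alpha\,\E|h/N+U/\sqrt N|$. Hence
\begin{equation}\label{eq:Estar}
\E[\un_\cG\,\cE^*]\le CRN^{-1/2}.
\end{equation}

{\it Step 3. Gronwall's lemma.} We work on $\cG$, with $\tau\le\ell$. Put
$$
D_\tau=\rho(\eta^N_\tau,\eta_\tau)+|\ts^N(\tau)-\ts(\tau)|+|y^N_\tau-y_\tau| .
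$$
On $[-R',R']$, the maps $\chi_\tau$ and $\chi^N_\tau$ are $1$-Lipschitz and bounded by $2R'$, and they differ by at most $CRD_\tau$. Consequently,
\begin{equation}\label{eq:lip}
\rho(\hat\mu^N_\tau,\hat\mu_\tau)+\Big|\frac1{\hat r^N_\tau}-\frac1{\hat r_\tau}\Big|\le KD_\tau .
\end{equation}
Let $g$ satisfy $|g(x)-g(x')|\le|x-x'|\wedge1$ and $g(0)=0$. On $[-R',R']$, the function $g\cdot f\circ\chi_s$ is $K$-Lipschitz and bounded by $K$, and it differs from $g\cdot f\circ\chi^N_s$ by at most $KD_s$. So the integrands in the last line of \eqref{eq:ode}, written for the two systems, differ by at most $KD_s$.

We subtract the equations \eqref{eq:ode} for the two systems, use \eqref{eq:lip} in the first line, and take the supremum over $g$. This gives
$$
D_\tau\le K\int_0^\tau D_sds+K\|J^N-J\|_1+\cE^* ,
$$
where $K$ does not depend on $\ell$. We increase $a_3$ so that $K\ell\le1$. Then
$$
\sup_{\tau\le\ell}D_\tau\le e\,\big(K\|J^N-J\|_1+\cE^*\big).
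$$
By \eqref{eq:lip}, we also have $|\ts^N(\ell)-\ts(\ell)|\le K\ell\sup_{\tau\le\ell}D_\tau$. The result now follows from \eqref{eq:lip}, \eqref{eq:Estar} and Lemma~\ref{lem:kmt}.
\end{proof}

\subsection{Iteration up to polynomial times}

\begin{prop}\label{prop:poly}
For every $\eps>0$ there is $\gamma>0$ with the following property. For all $N\ge1$, all $T\le N^\gamma$ and every initial configuration with $|\mu^N_0|\le\frac\gamma2\log N$,
$$
\WW\big(\cL(\mu^N_T),P_T(\mu^N_0,\cdot)\big)\le C_\eps N^{-1/2+\eps}.
$$
\end{prop}

\begin{proof}
Put $R=\gamma\log N$, so that $T\le e^R$. The numbers $\gamma$ and $p$ will be chosen at the end, in terms of $\eps$ only. Since $\WW\le1$, we may assume that $N\ge N_p\vee2$ and $R\ge1$. Fix $\Phi\in\cH$ and write $u(s,m)=P_s\Phi(m)$. Put
$$
K_0=\max(e^{a_3R},2F),\qquad\ell(s)=(s\wedge1)/K_0 .
$$

{\it Step 1. One stretch.} Let $0<s\le T$. Start the finite system from any configuration in $[-R,R]^N$, with empirical measure $m$, and the limit system from $m$. With $\ell=\ell(s)$, consider the stopping times
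$$
S=s\wedge\ts^N(\ell),\qquad\bar S=s\wedge\ts(\ell).
$$
The strong Markov property of the limit system gives $u(s,m)=\E\,u(s-\bar S,\mu_{\bar S})$.

We use the coupling of Proposition~\ref{prop:block}. On $\cG$, both $\ts^N(\ell)$ and $\ts(\ell)$ are at most $F\ell\le s/2$. Hence $\mu^N_S=\hat\mu^N_\ell$ and $\mu_{\bar S}=\hat\mu_\ell$. Moreover, the ratio $(s-S)/(s-\bar S)$ lies in $[1/2,2]$, and
$$
\Big|\frac{s-S}{s-\bar S}-1\Big|\le\frac{2|S-\bar S|}s\le\frac{2|\ts^N(\ell)-\ts(\ell)|}\ell .
$$
We apply Corollary~\ref{cor:reg} on $\cG$, with $3R$ in place of $R$. With Proposition~\ref{prop:block} and Lemma~\ref{lem:kmt}, this yields
\begin{equation}\label{eq:onestep}
\big|\E\,u(s-S,\mu^N_S)-u(s,m)\big|\le K\frac{\log N}{\sqrt N}+C_pe^{-pR}.
\end{equation}
This inequality involves the law of the finite system only.

{\it Step 2. Iteration.} We return to the initial configuration of the statement. Let $S_0=0$, and define stopping times $S_k\le T$ by
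$$
S_{k+1}=T\wedge\inf\big\{t\ge S_k:\Lambda^N_t-\Lambda^N_{S_k}=\ell(T-S_k)\big\}.
$$
Let $H=\{A^*_T(I^N)\le R/2\}$. By \eqref{eq:tail}, $\Pb(H^c)\le C_pe^{-pR}$. On $H$ we have $|\mu^N_t|\le R$ for all $t\le T$, by \eqref{eq:radius}.

Apply the strong Markov property of $X^N$ at $S_k$. On $\{|\mu^N_{S_k}|\le R,\ S_k<T\}$ we use \eqref{eq:onestep}. On $\{S_k=T\}$ there is no error, and on $\{|\mu^N_{S_k}|>R\}\subset H^c$ the error is at most $1$. Summing over $k<n$, we obtain
\begin{equation}\label{eq:sum}
\big|\E\,u(T-S_n,\mu^N_{S_n})-u(T,\mu^N_0)\big|\le n\Big(K\frac{\log N}{\sqrt N}+C_pe^{-pR}\Big).
\end{equation}
On $H$, the activity grows at speed at most $F$. So the remaining times $s_k=T-S_k$ satisfy
$$
s_{k+1}\le s_k-\frac{s_k\wedge1}{K_0F}.
$$
We take $n=\lceil K_0FT\rceil+\lceil K_0F\log N\rceil\le K\log N$. Then $T-S_n\le1/N$ on $H$.

{\it Step 3. The last stretch.} Let $s\le1/N$, and start both systems as in Step 1. We claim that
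\begin{equation}\label{eq:last}
\E\rho(\mu^N_s,m)+\E\rho(\mu_s,m)\le KN^{-1/2}+C_pe^{-pR}.
\end{equation}
This is trivial if $F>N$. Otherwise, on $\cG$, both activities at time $s$ are at most $F/N$. The proportion of neurons which spike before activity time $F/N$ has mean at most $F/N$. By \eqref{eq:osc}, each of the other neurons has moved by at most $\alpha Rs+2\|J\|_{F/N}$ in the limit system, and by at most $\alpha Rs+2\|J^N\|_{F/N}$ in the finite one. Both suprema have mean at most $C\sqrt{F/N}$. This proves \eqref{eq:last}.

By \eqref{eq:last}, $|\E\Phi(\mu^N_s)-u(s,m)|\le KN^{-1/2}+C_pe^{-pR}$. We use this at time $S_n$, on the event $\{|\mu^N_{S_n}|\le R,\ T-S_n\le1/N\}\supset H$, and we add \eqref{eq:sum}. This gives
$$
\big|\E\Phi(\mu^N_T)-P_T\Phi(\mu^N_0)\big|\le K(\log N)^2\big(N^{-1/2}+C_pe^{-pR}\big).
$$
Here $K=e^{CR}=N^{C\gamma}$, where $C$ depends neither on $\gamma$ nor on $p$. It remains to choose $\gamma$ with $C\gamma\le\eps/2$, and then $p\ge1/\gamma$.
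\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
Let $\gamma$ be given by Proposition~\ref{prop:poly}, which remains true if $\gamma$ is decreased. We may assume that $N$ is large, in terms of $\eps$ and, in (ii), of $m$.

(i) Put $t_0=\alpha^{-1}\log(1+|\mu^N_0|)$. As before, the bound is trivial for $t\le t_0$. For $t>t_0$, let
$$
T=(t-t_0)\wedge N^\gamma,\qquad Q=\cL(\mu^N_{t-T}).
$$
Since $t-T\ge t_0$, \eqref{eq:radius} gives $|\mu^N_{t-T}|\le1+A_{t-T}(I^N)$. By \eqref{eq:moments}, this radius has mean at most $C$, and it exceeds $\frac\gamma2\log N$ with probability at most $C_\eps/N$. The Markov property at time $t-T$ and Proposition~\ref{prop:poly} give
$$
\WW\big(\cL(\mu^N_t),QP_T\big)\le C_\eps N^{-1/2+\eps}.
$$
By Theorem~\ref{thm:erg},
$$
\WW(QP_T,\Pi)\le Ce^{-cT}\le Ce^{-cN^\gamma}+C(1+|\mu^N_0|)e^{-ct}.
$$
Adding these two bounds proves (i).

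(ii) For $t\ge N^\gamma$, both laws are within $C_{\eps,m}N^{-1/2+\eps}$ of $\Pi$, by (i) and Theorem~\ref{thm:erg}. For $t\le N^\gamma$, Proposition~\ref{prop:poly} allows us to replace $\cL(\mu^N_t)$ by $\cL(\mu^N_0)P_t$. Apply Corollary~\ref{cor:reg} with $s=s'=t$, $R=\gamma\log N$ and $p\ge1/\gamma$, where $\gamma$ is small enough that $K\le N^\eps$. We obtain
$$
\WW\big(\cL(\mu^N_0)P_t,P_t(m,\cdot)\big)\le N^\eps\,\E\rho(\mu^N_0,m)+C_\eps/N .
$$
Finally, $\rho(\mu^N_0,m)$ is at most the $L^1$ distance between the two distribution functions, whose mean is at most $|m|N^{-1/2}$.
\end{proof}

\section{Appendix}

\subsection{A priori estimates}\label{sec:apriori}

We prove Lemma~\ref{lem:apriori} together with the absence of explosion. We consider either the finite system, or any solution of \eqref{eq:input} with $\theta=1$, both defined up to a possible explosion time. The initial condition may be random, and nothing is assumed about its support.

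\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
{\it Step 1. Blocks.} In the finite system, let $T_0=0$ and let $T_k$ be the time of the $2Nk$-th spike. The successive values of $I^N$ form a random walk with steps distributed as $h/N+U/\sqrt N$. Let $O_k$ be the oscillation of this walk between the steps $2Nk$ and $2N(k+1)$.

In the limit system, we use the representation \eqref{eq:DDS}, on an extension of the probability space if necessary. Let $T_k$ be the time at which $\Lambda$ reaches $2k$, with $T_k=\infty$ if it never does. Let $O_k=\osc(J;[2k,2k+2])$.

In both cases the $O_k$ are i.i.d. By Doob's inequality and Assumption~\ref{ass:nu}, $\E O_0^2\le C$ for all $N$, and $\E e^{pO_0}\le C_p$ for all $N$ large enough given $p$.

We call a spike in $(T_k,T_{k+1}]$ \emph{repeated} if its emitter has already spiked in this interval. By \eqref{eq:osc}, the potential of a neuron which has spiked since $T_k$ is bounded, in absolute value, by the oscillation of the input since $T_k$. Its rate is therefore at most $f(0)e^{LO_k}$ until $T_{k+1}$.

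{\it Step 2. A block cannot be too short.} Consider first the limit system, and condition on the input and on $\mu_0$. If $T_{k+1}<\infty$, the expected number of spikes of the neuron in $(T_k,T_{k+1}]$ is $\Lambda_{T_{k+1}}-\Lambda_{T_k}=2$. At most one of these spikes is not repeated. Hence
$$
2\le1+(T_{k+1}-T_k)f(0)e^{LO_k},\qquad\text{so that}\qquad T_n\ge\frac1{f(0)}\sum_{k<n}e^{-LO_k}.
$$

In the finite system, each block contains at least $N$ repeated spikes. Fix $a,s>0$. Count the repeated spikes of the block $(T_k,T_{k+1}]$ up to time $T_k+s$, and stop counting once the oscillation of $I^N$ since $T_k$ has exceeded $a$. Given the past at $T_k$, this count has mean at most $Nsf(0)e^{La}$. It is at least $N$ on $\{T_{k+1}-T_k\le s,\ O_k\le a\}$. Therefore
$$
\Pb\big(T_{k+1}-T_k\le s\,\big|\,\mathcal F_{T_k}\big)\le C/a^2+sf(0)e^{La},
$$
where $(\mathcal F_t)$ is the filtration of the system. The infimum over $a$ of the right side tends to $0$ with $s$.

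In both cases we conclude that $\E e^{-\lambda T_n}\le\psi(\lambda)^n$ for all $\lambda>0$. Here $\psi$ depends neither on $N$ nor on the initial condition, and $\psi(\lambda)\to0$ as $\lambda\to\infty$. So
\begin{equation}\label{eq:renewal}
\Pb(T_n\le t)\le e^{\lambda t}\psi(\lambda)^n .
\end{equation}
In particular $T_n\to\infty$ almost surely. Thus the finite system does not explode. In the limit system, $\Lambda$ cannot tend to infinity in finite time, so the input $I=J\circ\Lambda$ cannot explode either.

{\it Step 3. Exponential moments.} On $\{T_{n-1}\le1<T_n\}$ we have $\osc(I;[0,1])\le O_0+\dots+O_{n-1}$. By the Cauchy--Schwarz inequality and \eqref{eq:renewal},
$$
\E e^{p\osc(I;[0,1])}\le\sum_{n\ge1}\big(e^\lambda\psi(\lambda)^{n-1}\big)^{1/2}\big(\E e^{2pO_0}\big)^{n/2}.
$$
This is at most $C_p$ if $\lambda$ is large enough given $p$. The same bound holds on each interval $[k,k+1]$, since the system shifted by $k$ is again a solution.

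By \eqref{eq:cut} with $b=1$,
$$
\sup_{n\le t\le n+1}A_t(I)\le\sum_{k=0}^ne^{-\alpha(n-k-1)^+}\osc(I;[k,k+1]).
$$
The sum of the weights is bounded in $n$, so \eqref{eq:moments} follows from Jensen's inequality. Finally, \eqref{eq:tail} follows from \eqref{eq:moments} with $2p+2$ in place of $p$, by a union bound over at most $2e^R$ unit intervals.
\end{proof}

\subsection{Well-posedness of the limit equation}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $m\in\cP_c$. The functional $(t,I)\mapsto M_t(m,I)(f)$ is non-anticipative and continuous in $t$. Fix $n$ and restrict it to $\{t\le n,\ \|I\|_t\le n\}$. By \eqref{eq:radius} and Lemma~\ref{lem:frozen}(i), it is then bounded above and away from zero, and Lipschitz for the uniform norm. The same holds for its square root.

Equations with functional Lipschitz coefficients have a unique strong solution \citep[Theorem V.7]{Protter}. By localization, \eqref{eq:input} with $\theta=1$ has a unique strong solution up to an explosion time. This time is infinite by Step 2 of Section~\ref{sec:apriori}. The case of general $\theta$ is the same equation for the parameters $(\theta\alpha,\theta f)$.

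Given this solution $I$, solve \eqref{eq:frozen} with $\theta=1$. Since $(\bar X_0,\pi)$ is independent of $W$, the resulting process has conditional law $M_t(m,I)$ given $W$, so it solves \eqref{eq:limit}. Conversely, the input of any solution of \eqref{eq:limit} is adapted to the filtration of $W$ and solves \eqref{eq:input}. This input determines $\bar X$, which proves uniqueness.

By \eqref{eq:radius}, $\mu_t\in\cP_c$ for all $t$. The solution is measurable in $m$, being obtained by Picard iteration and localization. The Markov property of \eqref{eq:frozen} gives
$$
M_{s+t}(m,I)=M_t\big(M_s(m,I),I_{s+\cdot}-I_s\big).
$$
Hence, after any finite stopping time $S$, the shifted input solves \eqref{eq:input} with initial measure $\mu_S$ and Brownian motion $W_{S+\cdot}-W_S$. The strong Markov property follows from uniqueness.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:opt}}

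The function $\Phi(m)=\frac12(1+m(\sin))$ belongs to $\cH$. Since $f\equiv1$, each neuron spikes at the times of a Poisson process with rate $1$, independently of the input it receives. So, as $t\to\infty$, the potential of each neuron converges in law to $\int_0^{\mathcal T}e^{-\alpha s}dG_s$, where $\mathcal T$ is a standard exponential variable independent of $G$.

In the limit system, $G$ is a multiple of a Brownian motion. The limit law is then symmetric, and $\Pi(\Phi)=1/2$.

In the finite system, $G$ is a compound Poisson process with rate $N-1$ and jumps $U/\sqrt N$. Put $m_3=\int u^3\nu(du)$ and $v_k=\int_0^{\mathcal T}e^{-k\alpha s}ds\le1/(k\alpha)$. Given $\mathcal T$, the characteristic function of the limit law at the point $1$ is
$$
\exp\Big((N-1)\int_0^{\mathcal T}\!\!\int_\R\big(e^{iue^{-\alpha s}/\sqrt N}-1\big)\nu(du)\,ds\Big)=\exp\Big(-\frac{\sigma^2v_2}2-\frac{i\,m_3v_3}{6\sqrt N}+O(1/N)\Big),
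$$
uniformly in $\mathcal T$. Taking imaginary parts, we obtain
$$
\lim_{t\to\infty}\E\Phi(\mu^N_t)-\Pi(\Phi)=-\frac{m_3}{12\sqrt N}\,\E\big[v_3e^{-\sigma^2v_2/2}\big]+O(1/N).
$$
The expectation on the right is positive and $m_3\ne0$, which proves the claim. \qed

\end{document}
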